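\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,hyperref}
\usepackage[all]{xy}

\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bcX}{\overline{\cX}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\rG}{\mathrm{G}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\Db}{\bD^{\mathrm{b}}}
\newcommand{\Dp}{\bD^{\mathrm{perf}}}
\newcommand{\RPG}{\Db_{\mathrm{red}}(C_1,C_2)}
\DeclareMathOperator{\Aug}{Aug}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Bl}{Bl}
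\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Patching and degenerations of augmented curves]{Ideal point gluings, patching\\ and degenerations of augmented curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Kuznetsov proved that a smoothing of a curve with two smooth components meeting at one node
yields a smooth and proper family of triangulated categories,
in which augmented curves specialize to the reduced ideal point gluing of the two components.
We give a short proof of their theorem.
The family is constructed on the smoothing itself, and its central fiber is read off from Milnor patching at the node.
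This replaces both the computation on a small resolution of a nodal threefold
and the theory of categorical absorption of singularities.
\end{abstract}

\maketitle

\section{Introduction}

If~$Y$ is a proper scheme over a field~$\kk$, the exact triangles
\begin{equation*}
K \to V \otimes \cO_Y \to Q,
\end{equation*}
where~$V \in \Db(\kk)$ and~$K$, $Q$ are perfect complexes on~$Y$, form an enhanced triangulated category~$\Aug(Y)$.
For a smooth curve this is the {\sf augmented curve}~$\Db(\cO,Y)$ of Alexeev and Kuznetsov~\cite{AK}.
A triangle can be recovered from either of its two arrows.
In this note we deduce the degeneration theorem of~\cite{AK}
by recording the first arrow on one component of a nodal curve and the second arrow on the other.

\subsection{The degeneration theorem}

Let~$C = C_1 \cup C_2$ be a union of two smooth projective curves meeting transversally at a single $\kk$-point~$x$.
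Let~$g \colon \cC \to B$ be a {\sf smoothing} of~$C$:
a flat projective morphism from a smooth surface to a smooth curve,
with fiber~$C$ over a $\kk$-point~$o$ and smooth fibers elsewhere.

Gluing~$\Db(C_1)$ to~$\Db(C_2)$ along the ideal sheaf of~$(x,x) \in C_1 \times C_2$ produces a category~$\Db(C_1,C_2)$.
It contains an exceptional object~$\cE$ built from the two skyscraper sheaves at~$x$,
and~$\RPG \coloneqq {}^\perp\cE$ is the {\sf reduced ideal point gluing}.
By~\cite[Theorem~5.11]{AK}, if~$\cC$ is embedded in a suitable family of threefolds~$\bcX/B$,
an explicit semiorthogonal component~$\cD$ of~$\Db(\Bl_\cC(\bcX))$ is smooth and proper over~$B$, with fibers
\begin{equation}
\label{eq:fibers}
\cD_o \simeq \RPG
\qquad\text{and}\qquad
\cD_b \simeq \Db(\cO,\cC_b) \quad\text{for~$b \ne o$}.
\end{equation}
The full statement is Theorem~\ref{thm:main} below.

\subsection{Triangles on a nodal curve}

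We view the exact sequence
\begin{equation*}
0 \to \cO_{C_2}(-x) \to \cO_C \to \cO_{C_1} \to 0
\end{equation*}
as an object~$\rP$ of the relative category of triangles~$\Aug(\cC/B)$.
It is exceptional, and~$\cD$ is its left orthogonal.
The central fiber of~$\cD$ consists of the triangles on~$C$ whose first arrow restricts on~$C_1$
to the coevaluation map of~$F_1 \coloneqq K\vert_{C_1}$; in particular,~$V = \Gamma(F_1^\vee)^\vee$.
On~$C_2$ the second arrow~$V \otimes \cO_{C_2} \to F_2 \coloneqq Q\vert_{C_2}$ is then a section of~$F_1^\vee \boxtimes F_2$.
Its value at~$(x,x)$ is the composition of the two arrows at the node, so it vanishes.
This is where the ideal of a point comes from.
The one remaining condition, exactness of the triangle at the node, turns out to be orthogonality to~$\cE$,
see Proposition~\ref{prop:exotic} and Theorem~\ref{thm:central}.

No threefold is involved in this construction.
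Consequently, a smooth and proper family with fibers~\eqref{eq:fibers} exists over any field and over the whole of~$B$,
see Theorem~\ref{thm:family}.
In~\cite[Lemma~5.10]{AK} the auxiliary threefolds are produced for infinite~$\kk$ and after shrinking~$B$.

\subsection{Relation to earlier work}

In~\cite{AK} the central fiber is computed on a small resolution of the nodal threefold~$\Bl_C(\bcX_o)$,
by three mutations, a computation of the resulting gluing bimodule,
and an identification of~$\cE$ with a spherical twist of a line bundle.
The absorption theorems of Kuznetsov and Shinder~\cite[Theorems~6.17, 1.8 and~1.5]{KS}
then transfer the answer to the nodal threefold and to its smoothing.
Our proof has none of these steps and uses no result of~\cite{AK} or~\cite{KS}.
Its inputs are the formalism of gluing and base change recalled in Section~\ref{sec:general} and Orlov's blowup formula.

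Several ideas are borrowed.
Removing an exceptional object supported on the central fiber is the strategy of~\cite{KS},
and~$\rP$ is the object of~\cite{AK} written in terms of~$\cC$.
Lemma~\ref{lem:blowup} is a relative form of~\cite[Lemma~3.4]{AK},
and Lemma~\ref{lem:smooth} is a variant of Kuznetsov's fiberwise criterion~\cite{K22}.
Augmented curves are treated as comma categories in~\cite{EH}.
Patching goes back to Milnor~\cite[\S2]{Mi};
see~\cite{BD,Si} for complexes on nodal curves
and~\cite{KL,GS} for the related construction of categorical resolutions by gluing.
We include proofs of these three lemmas.
Our contribution is the argument of Sections~\ref{sec:ideal} and~\ref{ss:curves}.

\medskip

The field~$\kk$ is arbitrary.
Categories are idempotent complete pretriangulated dg-categories, or equivalently $\kk$-linear stable $\infty$-categories.
Diagrams and fiber products are taken in the homotopy coherent sense, and an exact triangle means a fiber sequence.
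All functors, including restrictions and global sections~$\Gamma$, are derived, and~$\Fib \coloneqq \Cone[-1]$.
We denote by~$\Dp(Y) \subset \Db(Y) \subset \bD(Y)$ the perfect, bounded coherent, and quasicoherent derived categories.

\section{Generalities about gluing and base change}
\label{sec:general}

In this section we collect the general facts that we need.

\subsection{Gluing}

The {\sf gluing} of categories~$\cA_1$ and~$\cA_2$ along a bimodule~$\rG$, see~\cite[\S4]{KL},
is the category of triples~$A = (A_1,A_2,\phi)$, where~$A_i \in \cA_i$ and~$\phi \in \rG(A_1,A_2)$ is closed of degree zero, with
\begin{equation}
\label{eq:hom-gluing}
\RHom(A,A') = \Fib\Big(\RHom(A_1,A'_1) \oplus \RHom(A_2,A'_2) \to \rG(A_1,A'_2)\Big).
\end{equation}
The map sends~$(f_1,f_2)$ to~$\phi' f_1 - f_2\phi$.
The gluing has a semiorthogonal decomposition with components~$\cA_1$ and~$\cA_2$,
and it depends only on the quasi-isomorphism class of~$\rG$.
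If~$\rG(A_1,A_2) = \RHom(a_1(A_1),a_2(A_2))$ for functors~$a_1$, $a_2$ with a common target,
the gluing is the {\sf comma category}~$(a_1 \downarrow a_2)$,
and the triples with~$\phi$ invertible form the fiber product of~$\cA_1$ and~$\cA_2$ over that target.

We use two standard facts, see~\cite[Theorem~3.24]{LS} and~\cite[Proposition~3.22 and Theorem~3.25]{O16}:
\begin{enumerate}
\item[(S1)] a semiorthogonal component of a category smooth over~$\kk$ is smooth over~$\kk$;
\item[(S2)] a gluing of smooth and proper categories along a bimodule with values in~$\Db(\kk)$ is smooth and proper.
\end{enumerate}

\subsection{Base change}

We refer to~\cite[\S\S2--4]{Pe} for linear categories.
The {\sf fiber} of a $B$-linear category~$\cD$ at~$b \in B$ is~$\cD_b \coloneqq \cD \otimes_{\Dp(B)} \Dp(b)$.
It is thickly generated by the restrictions~$M\vert_b$ of objects~$M \in \cD$.
A $B$-linear semiorthogonal decomposition induces one of every fiber,
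and~$\Dp(Y)_b \simeq \Dp(Y_b)$ for~$Y$ flat over~$B$.
The category~$\cD$ is {\sf proper} over~$B$ if its relative morphism complexes are perfect on~$B$,
and {\sf smooth} over~$B$ if its diagonal bimodule is compact among $B$-linear bimodules.

\begin{lemma}
\label{lem:smooth}
Let~$Y$ be a smooth variety, flat and proper over~$B$,
and let~$\cD$ be a component of a $B$-linear semiorthogonal decomposition of~$\Db(Y)$.
If~$\cD_b$ is smooth over~$\kk(b)$ for all closed points~$b$, then~$\cD$ is smooth and proper over~$B$.
\end{lemma}

\begin{proof}
Properness is inherited from~$Y$.
The $B$-linear bimodules over~$\Dp(Y)$ form the category~$\bD(Y \times_B Y)$, see~\cite[Theorem~1.2]{BFN}.
Induction embeds the bimodules over~$\cD$ into it, preserving and reflecting compactness.
It takes the diagonal bimodule to the Fourier--Mukai kernel~$\cK$
of the right adjoint projection of~$\bD(Y)$ onto the localizing subcategory generated by~$\cD$.
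So~$\cD$ is smooth over~$B$ if and only if~$\cK$ is perfect, and the same criterion holds over a field.

The pushforward of~$\cK$ to~$Y \times Y$ is the kernel of the same projection over~$\kk$, so it is perfect by~(S1).
Hence~$\cK$ is bounded and coherent.
The restriction of~$\cK$ to~$Y_b \times_b Y_b$ is the kernel for~$\cD_b$, so it is perfect by assumption.
Thus~$\cK$ has bounded derived fibers at all closed points, and therefore it is perfect.
\end{proof}

\begin{remark}
\label{rem:conventions}
In the convention of~\cite{K11} the fiber consists of all~$M \in \Db(Y_b)$ in the localizing subcategory generated by~$\cD_b$.
Under the assumptions of the lemma this is the same category.
Indeed, the $\cD_b$-module~$\RHom(-,M)$ has finite-dimensional values,
and over a smooth category such a module is perfect~\cite[Lemma~2.8]{TV}, so~$M \in \cD_b$.
\end{remark}

\section{Relative augmentations}
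\label{sec:aug}

In this section we introduce the category of triangles and prove its basic properties.

\begin{definition}
Let~$h \colon Y \to S$ be flat and proper.
The {\sf relative augmentation}~$\Aug(Y/S)$ is the $S$-linear category of exact triangles
\begin{equation*}
M = (K \to h^*V \to Q),
\qquad V \in \Dp(S),\quad K,Q \in \Dp(Y).
\end{equation*}
Here~$V$ is part of the data, and morphisms act on the middle term through morphisms of~$V$.
We omit~$S$ if~$S = \Spec(\kk)$.
\end{definition}

Keeping only the first or only the second arrow gives equivalences
\begin{equation*}
(\id \downarrow h^*) \simeq \Aug(Y/S) \simeq (h^* \downarrow \id).
\end{equation*}
For a smooth curve over a field, the category on the right is~$\Db(\cO,Y)$ by definition.
Applying~\eqref{eq:hom-gluing} to the category on the left,
and noting that the cone of~$\RHom(K,K') \to \RHom(K,h^*V')$ is~$\RHom(K,Q')$, we get a functorial isomorphism
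\begin{equation}
\label{eq:hom}
\RHom(M,M') \cong \Fib\Big(\RHom_S(V,V') \to \RHom_Y(K,Q')\Big),
\end{equation}
where the map is given by the composition~$K \to h^*V \to h^*V' \to Q'$.

\begin{lemma}
\label{lem:patching}
Restriction gives an equivalence~$\Aug(C) \simeq \Aug(C_1) \times_{\Aug(x)} \Aug(C_2)$.
\end{lemma}

\begin{proof}
Forming comma categories commutes with fiber products,
so it suffices to show that~$\Dp(C) \simeq \Db(C_1) \times_{\Db(x)} \Db(C_2)$.
The inverse functor takes~$F_1$, $F_2$ and an isomorphism~$\sigma \colon F_1\vert_x \to F_2\vert_x$
to~$F \coloneqq \Fib(F_1 \oplus F_2 \to F_2\vert_x)$.
It recovers every perfect complex on~$C$, because~$0 \to \cO_C \to \cO_{C_1} \oplus \cO_{C_2} \to \cO_x \to 0$ is exact.

Conversely, we must check that~$F$ is perfect and that the maps~$F\vert_{C_i} \to F_i$ are isomorphisms.
This is clear away from~$x$.
Over the local rings at~$x$, represent the~$F_i$ by minimal complexes of free modules.
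Then~$\sigma$ is a termwise isomorphism, so the termwise kernel representing~$F$
is a bounded complex of finite free $\cO_{C,x}$-modules which restricts to~$F_1$ and~$F_2$.
\end{proof}

Now let~$\bar{f} \colon \bcX \to B$ be smooth and proper of relative dimension~$n \ge 3$, with all~$\cO_{\bcX_b}$ exceptional,
and let~$\cC \hookrightarrow \bcX$ be a closed embedding over~$B$.
Let~$\rho \colon \cX \to \bcX$ be the blowup of~$\cC$,
with exceptional divisor~$e \colon E \hookrightarrow \cX$ and projection~$p \colon E \to \cC$.
Set~$f \coloneqq \bar{f} \circ \rho$ and~$\cA_{\bcX} \coloneqq \Ker(\bar{f}_*) \subset \Db(\bcX)$.

\begin{lemma}
\label{lem:blowup}
The $B$-linear functor
\begin{equation*}
\Psi \colon \Aug(\cC/B) \to \Db(\cX),
\qquad
(K \to g^*V \to Q) \mapsto \Fib(f^*V \to e_*p^*Q),
\end{equation*}
is fully faithful with admissible image.
If~$n = 3$, there is a $B$-linear semiorthogonal decomposition
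\begin{equation*}
\Db(\cX) = \langle \Psi(\Aug(\cC/B)),\ \rho^*(\cA_{\bcX}) \otimes \omega_{\cX/B}^{-1} \rangle.
\end{equation*}
\end{lemma}

\begin{proof}
We have~$\bar{f}_*\cO_{\bcX} \cong \cO_B$, hence~$\Db(\bcX) = \langle \cA_{\bcX}, \bar{f}^*\Db(B) \rangle$.
The blowup formula (\cite{O92}, or~\cite{BS} without projectivity) says that~$\rho^*$ and~$e_*p^*$ are fully faithful
and that their images, in this order, form a semiorthogonal pair, which generates~$\Db(\cX)$ if~$n = 3$.
Moreover,
\begin{equation*}
\RHom(f^*V, e_*p^*Q) \cong \RHom(p^*g^*V, p^*Q) \cong \RHom(g^*V,Q).
\end{equation*}
This isomorphism defines the arrow in the formula for~$\Psi$,
and shows that~$\Psi$ is an equivalence of~$(g^* \downarrow \id)$ onto~$\langle f^*\Db(B), e_*p^*\Db(\cC) \rangle$.
This subcategory is admissible, since~$f^*$ and~$e_*p^*$ have both adjoints.
For~$n = 3$ its right orthogonal is~$\rho^*(\cA_{\bcX})$.
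By Grothendieck duality for~$f$, the left orthogonal of a $B$-linear subcategory
is its right orthogonal twisted by~$\omega_{\cX/B}^{-1}$.
\end{proof}

\section{Ideal point gluing and the nodal curve}
\label{sec:ideal}

In this section we embed the reduced ideal point gluing into~$\Aug(C)$.
We first recall its definition from~\cite[\S4]{AK}.

\begin{definition}
The {\sf ideal point gluing}~$\Db(C_1,C_2)$ is the gluing of~$\Db(C_1)$ and~$\Db(C_2)$ along
\begin{equation*}
\rG(F_1,F_2) \coloneqq \Gamma\big(C_1 \times C_2, (F_1^\vee \boxtimes F_2) \otimes \cI_{(x,x)}\big).
\end{equation*}
The {\sf exotic object} is~$\cE \coloneqq (\cO_x,\cO_x,\epsilon)$,
where~$\epsilon$ spans~$\mathrm{H}^0(\rG(\cO_x,\cO_x))$; we check below that this space is a line.
The {\sf reduced ideal point gluing} is~$\RPG \coloneqq {}^\perp\cE$.
\end{definition}

\subsection{The exotic object}

The category~$\Aug(x)$ consists of exact triangles in~$\Db(\kk)$.
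Define functors~$\gamma_i \colon \Db(C_i) \to \Aug(x)$ by
\begin{align*}
\gamma_1(F_1) &\coloneqq \big(F_1\vert_x \to \sV(F_1) \to \sU(F_1)\big),\\
\gamma_2(F_2) &\coloneqq \big(\Gamma(F_2(-x)) \to \Gamma(F_2) \to F_2\vert_x\big),
\end{align*}
where~$\sV(F_1) \coloneqq \Gamma(F_1^\vee)^\vee$ and~$\sU(F_1) \coloneqq \Gamma(F_1^\vee(-x))^\vee$.
The second triangle comes from evaluating sections of~$F_2$ at~$x$, and the first is dual to the same triangle for~$F_1^\vee$.
By~\eqref{eq:hom} and the K\"unneth formula there are isomorphisms of bimodules
\begin{equation*}
\RHom(\gamma_1(F_1),\gamma_2(F_2)) \cong
\Fib\Big(\Gamma(F_1^\vee) \otimes \Gamma(F_2) \to F_1^\vee\vert_x \otimes F_2\vert_x\Big) \cong
\rG(F_1,F_2).
\end{equation*}
Therefore
\begin{equation}
\label{eq:comma}
\Db(C_1,C_2) \simeq (\gamma_1 \downarrow \gamma_2).
\end{equation}
So for an object~$N = (F_1,F_2,\phi)$ we may regard~$\phi$ as a morphism of triangles.
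We denote its third component by
\begin{equation*}
\theta_N \colon \sU(F_1) \to F_2\vert_x.
\end{equation*}

\begin{proposition}
\label{prop:exotic}
The space~$\mathrm{H}^0(\rG(\cO_x,\cO_x))$ is one-dimensional, the object~$\cE$ is exceptional, and
\begin{equation}
\label{eq:hom-e}
\RHom(N,\cE) \cong \Cone(\theta_N)^\vee
\end{equation}
for all~$N \in \Db(C_1,C_2)$.
In particular, $\RPG$ is smooth and proper, and it consists of the objects~$N$ with~$\theta_N$ invertible.
\end{proposition}

\begin{proof}
On~$C_2$ the canonical map~$\cO_x\vert_x \to \kk$ has fiber~$\kk[1]$,
and its composition with~$\kk = \Gamma(\cO_x) \to \cO_x\vert_x$ is the identity.
This gives an exact triangle in~$\Aug(x)$
\begin{equation*}
(\kk \to 0 \to \kk[1]) \longrightarrow \gamma_2(\cO_x) \longrightarrow (0 \to \kk \to \kk).
\end{equation*}
Apply~$\RHom(\gamma_1(F_1),-)$.
By~\eqref{eq:hom} the outer terms give~$(F_1\vert_x)^\vee \cong \RHom(F_1,\cO_x)$ and~$\sU(F_1)^\vee$,
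so we obtain an exact triangle
\begin{equation}
\label{eq:g-triangle}
\RHom(F_1,\cO_x) \to \rG(F_1,\cO_x) \to \sU(F_1)^\vee,
\end{equation}
functorial in~$F_1$.
Its second arrow takes a morphism of triangles to its third component, followed by~$\cO_x\vert_x \to \kk$.
By the Yoneda lemma, its first arrow is~$f_1 \mapsto \epsilon f_1$, where~$\epsilon$ is the image of~$\id_{\cO_x}$.
Since~$\sU(\cO_x)^\vee \cong \kk[-1]$, this~$\epsilon$ is a basis of~$\mathrm{H}^0(\rG(\cO_x,\cO_x))$.

Now~\eqref{eq:g-triangle} cancels the summand~$\RHom(F_1,\cO_x)$ in formula~\eqref{eq:hom-gluing} for~$\RHom(N,\cE)$, leaving
\begin{equation*}
\RHom(N,\cE) \cong \Fib\Big(\RHom(F_2,\cO_x) \cong (F_2\vert_x)^\vee \xrightarrow{\ -\theta_N^\vee\ } \sU(F_1)^\vee\Big).
\end{equation*}
This proves~\eqref{eq:hom-e}.

A morphism of triangles with zero third component
is induced by a map from the middle term of its source to the first term of its target.
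For~$\epsilon$ these terms are~$\sV(\cO_x) \cong \kk[1]$ and~$\Gamma(\cO_x(-x)) \cong \kk$, and there is no nonzero map between them.
So~$\theta_\cE \colon \kk[1] \to \kk \oplus \kk[1]$ is nonzero, its cone is~$\kk$, and~$\cE$ is exceptional by~\eqref{eq:hom-e}.
The last assertion follows from~(S1), (S2) and~\eqref{eq:hom-e}.
\end{proof}

\subsection{Patching at the node}

For~$M = (K \to V \otimes \cO_C \to Q) \in \Aug(C)$ set
\begin{equation*}
\delta(M) \coloneqq \Fib\Big(V^\vee \to \RHom_{C_1}(K\vert_{C_1},\cO_{C_1})\Big) \in \Db(\kk),
\end{equation*}
where the map corresponds to the first arrow of~$M\vert_{C_1}$.

\begin{theorem}
\label{thm:central}
The subcategory~$\Ker(\delta) \subset \Aug(C)$ is equivalent to~$\RPG$.
\end{theorem}

\begin{proof}
We describe the two factors in Lemma~\ref{lem:patching} in different ways.

On~$C_1$ we keep the first arrow.
A morphism~$F_1 \to V \otimes \cO_{C_1}$ is the same as a morphism~$\sV(F_1) \to V$,
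so~$\Aug(C_1) \simeq (\sV \downarrow \id)$.
The vanishing of~$\delta$ says that the latter morphism is invertible.
This condition cuts out a copy of~$\Db(C_1)$, formed by the coevaluation maps~$F_1 \to \sV(F_1) \otimes \cO_{C_1}$.
On this copy the restriction to~$x$ is the functor~$\gamma_1$, hence
\begin{equation}
\label{eq:ker-delta}
\Ker(\delta) \simeq \Db(C_1) \times_{\Aug(x)} \Aug(C_2).
\end{equation}

On~$C_2$ we keep the second arrow, so that~$\Aug(C_2)$ is the category of triples~$(V,F_2,s)$ with~$s \colon V \to \Gamma(F_2)$.
Compare it with the category~$(\id \downarrow \gamma_2)$ of triples~$(T,F_2,\phi)$,
where~$T = (W \to V \to U) \in \Aug(x)$ and~$\phi \colon T \to \gamma_2(F_2)$.
Such a~$\phi$ is a commutative square
\begin{equation*}
\xymatrix{
V \ar[r] \ar[d]_s & U \ar[d]^\theta \\
\Gamma(F_2) \ar[r] & F_2\vert_x.
}
\end{equation*}
Let~$\cB \subset (\id \downarrow \gamma_2)$ be the full subcategory where~$\theta$ is invertible.
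Forgetting the corner~$U$ is an equivalence~$\cB \simeq \Aug(C_2)$.
Indeed, by~\eqref{eq:hom-gluing} and~\eqref{eq:hom} the morphism complex on either side
is the fiber of~$\RHom(F_2,F'_2) \to \RHom(V,\Cone(s'))$,
and the inverse functor is given by~$U = F_2\vert_x$ and~$\theta = \id$.
Under this equivalence, restriction to~$x$ becomes the functor~$(T,F_2,\phi) \mapsto T$.

Substituting this into~\eqref{eq:ker-delta}, we identify~$\Ker(\delta)$ with the full subcategory of
\begin{equation*}
\Db(C_1) \times_{\Aug(x)} (\id \downarrow \gamma_2) \simeq (\gamma_1 \downarrow \gamma_2)
\end{equation*}
where~$\theta$ is invertible.
By~\eqref{eq:comma} and Proposition~\ref{prop:exotic}, this is~$\RPG$.
\end{proof}

\begin{remark}
Let~$C_1 \cong \mathbb{P}^1$.
Then~$F_1 \mapsto (\sV(F_1) \rightrightarrows \sU(F_1))$ identifies~$\Db(C_1)$ with the derived category of the Kronecker quiver,
and~$\gamma_1$ forgets one arrow.
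By~\eqref{eq:ker-delta}, $\RPG$ is the gluing of~$\Db(\kk)$ and~$\Db(C_2)$ along~$\cO_{C_2} \oplus \cO_x$.
If~$C_2$ has genus at least~$2$, this differs from the answer~$\Db(\cO,C_2)$ stated in~\cite[Remark~4.11]{AK}.
Indeed, by the exact triangle of~\cite[Theorem~7.7]{K09},
the first Hochschild cohomology of this gluing contains~$\operatorname{End}(\cO_{C_2} \oplus \cO_x)/\kk \cong \kk^2$,
while that of~$\Db(\cO,C_2)$ vanishes~\cite[Proposition~3.5]{AK}.
Neither proof of the degeneration theorem depends on this point.
\end{remark}

\section{Degeneration}
\label{sec:degeneration}

In this section we construct the family~$\cD$ and then place it in the derived category of the family of threefolds.

\subsection{The family of curves}
\label{ss:curves}

Since~$\cC$ is smooth and~$g^*\cO_o \cong \cO_C$, we have an object
\begin{equation*}
\rP \coloneqq \big(\cO_{C_2}(-x) \to g^*\cO_o \to \cO_{C_1}\big) \in \Aug(\cC/B).
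\end{equation*}

\begin{theorem}
\label{thm:family}
The object~$\rP$ is exceptional and gives a $B$-linear semiorthogonal decomposition~$\Aug(\cC/B) = \langle \rP, \cD \rangle$.
The category~$\cD$ is smooth and proper over~$B$, and its fibers are given by~\eqref{eq:fibers}.
\end{theorem}

\begin{proof}
By~\eqref{eq:hom} and adjunction, $\RHom(\rP,\rP) \cong \delta(\rP\vert_o)$.
As~$C_1$ and~$C_2$ are transverse in~$\cC$, the restriction of~$\rP$ from~$\cC$ to~$C_1$ is a triangle
\begin{equation*}
\cO_x \to (\kk \oplus \kk[1]) \otimes \cO_{C_1} \to \cO_{C_1}\vert_{C_1}.
\end{equation*}
The cohomology sheaves of its last term are line bundles on~$C_1$, so~$\cO_x[1]$ is not a direct summand of that term.
Hence the first arrow is nonzero.
Thus~$\delta(\rP\vert_o)$ is the fiber of a nonzero map~$\kk \oplus \kk[-1] \to \RHom(\cO_x,\cO_{C_1}) \cong \kk[-1]$.
This fiber is~$\kk$, so~$\rP$ is exceptional.

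The terms of~$\rP$ have proper support, so the morphism complexes to and from~$\rP$ are finite-dimensional
and~$\langle \rP \rangle$ is admissible.
It is $B$-linear because~$\rP \otimes V \cong \rP \otimes_\kk V\vert_o$ for~$V \in \Db(B)$.
This gives the decomposition, with~$\cD = {}^\perp\rP$.

Since~$g$ is flat, the components and the bimodule of the gluing~$(g^* \downarrow \id)$ commute with base change,
so~$\Aug(\cC/B)_b \simeq \Aug(\cC_b/b)$.
Therefore
\begin{equation*}
\cD_b \simeq {}^\perp(\rP\vert_b) \subset \Aug(\cC_b/b).
\end{equation*}
For~$b \ne o$ we have~$\rP\vert_b = 0$, hence~$\cD_b \simeq \Db(\cO,\cC_b)$.
For~$b = o$, the second arrow of~$\rP\vert_o$ is a map of complexes on~$C$ with cohomology in degrees~$-1$ and~$0$,
and in both degrees it induces the restriction~$\cO_C \to \cO_{C_1}$.
So for~$M \in \Aug(C)$ canonical truncation and~\eqref{eq:hom} give an exact triangle
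\begin{equation*}
\delta(M)[1] \to \RHom(M,\rP\vert_o) \to \delta(M).
\end{equation*}
If~$\delta(M) = 0$, the middle term vanishes.
If the middle term vanishes, then~$\delta(M) \cong \delta(M)[2]$, and this bounded complex is zero.
Thus~$\cD_o \simeq \Ker(\delta) \simeq \RPG$ by Theorem~\ref{thm:central}.

All fibers of~$\cD$ are smooth, by~(S2) and Proposition~\ref{prop:exotic}.
Lemma~\ref{lem:blowup}, applied to any embedding~$\cC \hookrightarrow \mathbb{P}^n \times B$ with~$n \ge 3$,
makes~$\cD$ a $B$-linear semiorthogonal component of the derived category of the blowup.
So~$\cD$ is smooth and proper over~$B$ by Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{The family of threefolds}

We return to the notation of Lemma~\ref{lem:blowup}, with~$n = 3$.
Let~$\iota \colon X = \Bl_C(\bcX_o) \hookrightarrow \cX$ be the central fiber.
Let~$\hX$ be obtained from~$\bcX_o$ by blowing up first~$C_1$ and then the strict transform of~$C_2$.
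Denote by~$E_1 \subset \hX$ the preimage of~$C_1$ and by~$\varpi \colon \hX \to X$ the induced morphism.
The variety~$\hX$ serves only to name the exceptional object as it is named in~\cite{AK}.

\begin{theorem}[{\cite[Theorem~5.11]{AK}}]
\label{thm:main}
Suppose that the smoothing~$\cC$ is embedded over~$B$ in a smooth and proper family of threefolds~$\bcX/B$
whose fibers have exceptional structure sheaves, and let~$\cX = \Bl_\cC(\bcX)$.
Then~$\iota_*\varpi_*\cO_{\hX}(-E_1)$ is exceptional, and we have a $B$-linear semiorthogonal decomposition
\begin{equation*}
\Db(\cX) = \langle \iota_*\varpi_*\cO_{\hX}(-E_1),\ \cD,\ \rho^*(\cA_{\bcX}) \otimes \omega_{\cX/B}^{-1} \rangle.
\end{equation*}
The component~$\cD$ is smooth and proper over~$B$,
with~$\cD_o \simeq \RPG$ and~$\cD_b \simeq \Db(\cO,\cC_b)$ for~$b \ne o$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:blowup} and Theorem~\ref{thm:family} give all the assertions, with the exceptional object
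\begin{equation*}
\Psi(\rP) = \Fib(\cO_X \to \cO_Z) \cong \iota_*\cI_Z,
\qquad
Z \coloneqq p^{-1}(C_1) \subset X.
\end{equation*}
It remains to see that~$\cI_Z \cong \varpi_*\cO_{\hX}(-E_1)$.
On~$\Bl_{C_1}(\bcX_o)$ the ideal of~$C$ becomes the product of an invertible ideal and the ideal of the strict transform of~$C_2$.
So~$\hX$ is the blowup of~$\cI_{C_1} \cdot \cI_C$, that is,~$\hX = \Bl_Z(X)$, and~$E_1 = \varpi^{-1}(Z)$.

Choose \'etale coordinates at~$x$ with~$C_1 = \{z = u = 0\}$ and~$C_2 = \{z = v = 0\}$.
The divisor~$Z$ is Cartier except at the origin of the chart~$\{uv = zw\}$ of~$X$, where it is the plane~$\{z = u = 0\}$.
Hence~$\varpi$ is the standard small resolution of this node, and~$E_1 \to Z$ is the blowup of a point on a smooth surface.
It follows that~$\varpi_*\cO_{\hX} \cong \cO_X$ and~$\varpi_*\cO_{E_1} \cong \cO_Z$,
and so~$\varpi_*\cO_{\hX}(-E_1) \cong \cI_Z$.
\end{proof}

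\end{document}
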